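# A short proof of Weyl's polarization theorem in large characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derksen and Makam proved that Weyl's polarization theorem holds for duals of good modules of split reductive groups once the characteristic exceeds an explicit bound. We give a much shorter proof, consisting of two pigeonhole arguments and a Frobenius splitting. It uses no Schur functors, no Cohen–Macaulay property and no Hilbert series estimates. It also improves the bound on the characteristic from quadratic to linear in the degree of the equations of the null cone.

## 1. Introduction

Throughout, $K$ is an algebraically closed field of characteristic $p>0$. Let a group $G$ act linearly on a $K$-vector space $V$ of dimension $n\ge1$, and put
$$A_m=K[V^m]^G .$$
We have $A_m\subseteq A_{m+1}$. The group $\mathrm{GL}_m$ acts on $A_m$ by graded algebra automorphisms, through $(gf)(v)=f(vg)$ for $v=(v_1,\dots,v_m)$.

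For a graded algebra $A$, let $\beta(A)$ be the least $d$ such that the elements of degree at most $d$ generate $A$. Let $\delta(A)$ be the least $d$ such that $A$ is a finite module over the subalgebra these elements generate.

We say that *Weyl's theorem holds for $V$* if the following are true.

* **(a)** If $\Sigma$ generates $A_n$, then for every $m\ge n$ the span $\langle\Sigma\rangle_{\mathrm{GL}_m}$ of its $\mathrm{GL}_m$-translates generates $A_m$.
* **(b)** $\beta(A_m)\le\beta(A_n)$ for all $m\ge1$.

A module for a reductive group, over a field or over $\mathbb Z$, is *good* if it has a filtration whose quotients are dual Weyl modules $\nabla(\lambda)$.

### Known results

Weyl [We] proved (a) and (b) in characteristic zero. They can fail in characteristic $p$. Versions valid in every characteristic were proved for separating invariants by Draisma, Kemper and Wehlau [DKW], and up to $p$-power roots by Grosshans [Gro]. Knop [Kn] proved Weyl's theorem for finite groups in large characteristic. For connected groups, the best general result we know is the following.

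**Theorem A** (Derksen–Makam [DM21, Theorem 1.10]). *Let $G$ be a split reductive group scheme over $\mathbb Z$. Let $V$ be a $G$-module, free of rank $n$ over $\mathbb Z$, such that $V^*$ is good. Put $\delta=\delta(\mathbb Z[V^n]^G)$.*

1. *The number $Q=\max\{2,\frac38n\delta^2\}$ is finite.*
2. *If $p>2Q(n+1)+n$, then Weyl's theorem holds for the action of $G_K$ on $V_K$.*

To our knowledge, the proof in [DM21] is the only one in the literature. It has two halves.

* The first half bounds $\beta(A_m)$ linearly in $m$. It combines Hashimoto's theorem that $A_m$ is strongly F-regular and hence Cohen–Macaulay, Kempf's theorem on Hilbert series, and the degree bound of Derksen [De].
* The second half deduces polarization from this bound, and occupies Sections 4–7 of [DM21]. It filters $A_m$ by Schur modules, using the Doubilet–Rota–Stein filtration and the Littlewood–Richardson rule. It then polarizes each Schur module by cutting its Young diagram into small pieces.

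### What is new

We keep the division into two halves and replace the proof of each. None of the tools just listed is needed.

**Polarization** follows from one observation. A multihomogeneous invariant of degree at most $cm$ in $m>n$ vectors has degree at most $c(n+1)$ in some $n+1$ of them. If $p>c(n+1)$, a characteristic zero argument applies to those $n+1$ vectors. This works for an arbitrary group (Proposition 1).

**The degree bound** follows by counting exponents in a high Frobenius power of an invariant and then applying a Frobenius splitting (Proposition 5). We construct the splitting from textbook facts.

The argument proves more than Theorem A.

**Theorem B.** *Let $G$ be a connected reductive group over $K$, and let $V$ be an $n$-dimensional $G$-module such that $V^*$ is good. Let $\gamma\ge1$ be an integer with $\delta(A_n)\le\gamma$. If*
$$p>n(n+1)\gamma,$$
*then Weyl's theorem holds for $V$, and $\beta(A_m)\le n^2\gamma$ for all $m$.*

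In the setting of Theorem A it follows that $p>n(n+1)\max\{\delta,1\}$ suffices. The original threshold exceeds $\frac34n(n+1)\delta^2$.

**Sources of ideas.** The principle that polarization works in low degrees appears in [Kn] and [DM21]. Lemmas 2 and 4 are known (see [DM21]), and we give short proofs. The comparison of characters in Section 5 is standard and is also used there. Lemma 3 is a weak form of Hashimoto's theorem, and our proof adapts his use of the Steinberg module [Ha1, Ha2]. The count in Proposition 5 is modelled on Hochster and Huneke's proof of the Briançon–Skoda theorem [HH].

## 2. Standard facts

We quote five facts. In (F2)–(F4), $G$ is a connected reductive group over $K$, and modules are rational and finite-dimensional.

**(F1)** (Schur; [Gre, (2.6e)].) A homogeneous polynomial representation of $\mathrm{GL}_k(K)$ of degree less than $p$ is semisimple.

**(F2)** (Hilbert's criterion; [DK, Lemma 2.5.5 and Remark 4.7.2].) The *null cone* of a module $W$ is the common zero set of all homogeneous invariants of positive degree. If such invariants $f_1,\dots,f_r$ already cut out the null cone, then $K[W]^G$ is a finite module over $K[f_1,\dots,f_r]$.

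**(F3)** (Good modules; [Ja, II.4.13, 4.16, 4.17, 4.21, 5.11].) One-dimensional modules are good. Direct sums, direct summands and tensor products of good modules are good. If
$$0\to M_k\to\dots\to M_0\to M\to0$$
is exact and all $M_i$ are good, then $M$ is good. If $M$ is good, then $H^1(G,M)=0$, and $\dim M^G$ is the coefficient of the trivial character when the character of $M$ is expanded in Weyl characters.

**(F4)** (The Steinberg module; [Ja, II.3.15, 3.18, 3.19].) Let $p$ be odd, and let $\rho$ be half the sum of the positive roots. The module $\mathrm{St}=\nabla((p-1)\rho)$ is self-dual, and it is simple over $\mathfrak g=\operatorname{Lie}G$. Write $M^{(1)}$ for the Frobenius twist of $M$, obtained by raising matrix coefficients to the $p$-th power. Then
$$\mathrm{St}\otimes\nabla(\lambda)^{(1)}\cong\nabla((p-1)\rho+p\lambda).$$
In particular, $\mathrm{St}\otimes M^{(1)}$ is good whenever $M$ is.

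**(F5)** (Seshadri [Se, Theorem 2].) If a reductive group scheme $G$ over $\mathbb Z$ acts linearly on a free $\mathbb Z$-module $W$ of finite rank, then $\mathbb Z[W]^G$ is a finitely generated ring.

The proof in [DM21] also depends on all five, with (F4) entering through Hashimoto's theorem.

## 3. Polarization

**Proposition 1.** *Let $G$ be any group acting linearly on $V$. Suppose that $\beta(A_m)\le cm$ for all $m>n$, and that $p>c(n+1)$. Then Weyl's theorem holds for $V$.*

*Proof.* Fix $m>n$ and put $P=\langle A_{m-1}\rangle_{\mathrm{GL}_m}\subseteq A_m$. We first show that $P$ generates $A_m$.

The algebra $A_m$ is generated by invariants $f$ that are homogeneous of some degree $d_i$ in each vector $v_i$, with $d_1+\dots+d_m\le cm$. We claim that every such $f$ lies in $P$. Since $P$ is stable under permutations of the vectors, we may assume $d_1\le\dots\le d_m$. Then
$$e:=d_1+\dots+d_{n+1}\le c(n+1)<p .$$

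Let $H=\mathrm{GL}_{n+1}$ act on the first $n+1$ vectors. Let $M\subseteq A_m$ be the space of invariants that are homogeneous of total degree $\deg f$ and of joint degree $e$ in these vectors. It contains $f$, and it is a polynomial representation of $H$ of degree $e$. By (F1),
$$M=(M\cap P)\oplus C$$
for some $H$-stable subspace $C$.

Let $h\in C$. The function $h(tv_1,v_2,\dots,v_m)$ depends polynomially on $t$ and lies in $C$ for all $t\ne0$. Hence it lies in $C$ for $t=0$ too. But $h(0,v_2,\dots,v_m)$ is an invariant of only $m-1$ vectors, so it also lies in $P$. It is therefore zero.

Thus all elements of $C$ vanish on $\{v_1=0\}$. Any $n+1$ vectors of $V$ are linearly dependent, so every $H$-orbit in $V^m$ meets this set. Since $C$ is $H$-stable, $C=0$. Hence $f\in P$, as claimed.

Now (a) follows by induction on $m$. The algebra generated by $\langle\Sigma\rangle_{\mathrm{GL}_m}$ is $\mathrm{GL}_m$-stable and contains $A_{m-1}$, so it contains $P$ and equals $A_m$. For $m\ge n$, (b) follows from (a) because $\mathrm{GL}_m$ preserves degrees. For $m<n$, setting the last $n-m$ vectors to zero gives a graded surjection $A_n\to A_m$, and (b) follows again. ∎

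## 4. A linear degree bound

In this section $G$ is a connected reductive group over $K$, the module $V^*$ is good, and $p>\max\{n,2\}$. Fix $m\ge n$ and write
$$N=mn,\qquad U=(V^m)^*,\qquad S=\operatorname{Sym}U=K[x_1,\dots,x_N],\qquad A=A_m=S^G .$$
Let $S_d$ be the degree $d$ part of $S$.

**Lemma 2.** *All the modules $\Lambda^iU$ and $S_d$ are good.*

*Proof.* For $i\le n<p$, antisymmetrization makes $\Lambda^iV^*$ a direct summand of $(V^*)^{\otimes i}$. For $i>n$ it is zero. Hence $\Lambda U\cong(\Lambda V^*)^{\otimes m}$ is good by (F3). For $d\ge1$ the Koszul complex
$$0\to\Lambda^dU\to\dots\to\Lambda^2U\otimes S_{d-2}\to U\otimes S_{d-1}\to S_d\to0$$
is exact, so $S_d$ is good by (F3) and induction on $d$. ∎

**Lemma 3.** *There is an additive map $\varphi:A\to A$ with $\varphi(1)=1$ and $\varphi(b^pa)=b\,\varphi(a)$ for all $a,b\in A$.*

*Proof.* Let $S^p=K[x_1^p,\dots,x_N^p]$ be the ring of $p$-th powers. Put $t=N(p-1)$ and $\partial_i=\partial/\partial x_i$, and consider the $S^p$-linear operator
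$$D=\partial_1^{p-1}\cdots\partial_N^{p-1}:S\to S^p .$$
Since $\partial_i^p=0$, every other monomial of degree $t$ in the $\partial_i$ is zero. Conjugation by $G$ preserves the span of the $\partial_i$, so it preserves the line $L=KD$. Evaluation $L\otimes S\to S^p$ is then a map of $G$-modules.

Let $I=(x_1^p,\dots,x_N^p)\subseteq S$. The operator $D$ sends $(x_1\cdots x_N)^{p-1}$ to a nonzero constant. It kills the other monomials of degree $t$, and these span $I_t$. Tensoring with $E=\operatorname{End}_K(\mathrm{St})\cong\mathrm{St}\otimes\mathrm{St}$, we get an exact sequence of $G$-modules
$$0\to E\otimes L\otimes I_t\to E\otimes L\otimes S_t\to E\to0 .$$

The span of the regular sequence $x_1^p,\dots,x_N^p$ is the module $U^{(1)}$. Its Koszul complex is therefore a finite resolution of $I_t$ by the $G$-modules $(\Lambda^iU)^{(1)}\otimes S_{t-pi}$ with $i\ge1$. After tensoring with $E\otimes L$, these modules are good by Lemma 2, (F4) and (F3). So $E\otimes L\otimes I_t$ is good, and its $H^1$ vanishes. Hence $\mathrm{id}\in E^G$ lifts to an invariant
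$$\sum_j e_j\otimes D\otimes s_j\in E\otimes L\otimes S_t .$$

For $a\in A$, multiply the last factor by $a$ and evaluate. This gives
$$\Phi(a)=\sum_j e_j\otimes D(s_ja)\in(E\otimes S^p)^G .$$
The Lie algebra $\mathfrak g$ acts on $S$ by derivations, so it kills $S^p$. Also $E^{\mathfrak g}=K\cdot\mathrm{id}$, by (F4) and Schur's lemma. Therefore
$$\Phi(a)=\mathrm{id}\otimes\varphi(a)^p$$
for a unique $\varphi(a)\in S$. This element is invariant because its $p$-th power is. Finally, $\Phi$ is additive, commutes with multiplication by $b^p$ for $b\in A$, and sends $1$ to $\mathrm{id}\otimes1$. So $\varphi$ has the required properties. ∎

**Lemma 4.** *If $\delta(A_n)\le\gamma$, then $\delta(A_m)\le\gamma$.*

*Proof.* Let $Z\subseteq V^m$ be the common zero set of the homogeneous invariants of degrees $1,\dots,\gamma$. By (F2), it suffices to show that $Z$ lies in the null cone. Both sets are $\mathrm{GL}_m$-stable, and every $\mathrm{GL}_m$-orbit meets $V^n\times0$. So it is enough to consider a point $(v,0)\in Z$ with $v\in V^n$.

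The homogeneous elements of $A_n$ of degrees $1,\dots,\gamma$ vanish at $v$. They generate a graded ideal of finite codimension in $A_n$, which contains a power of every homogeneous element of positive degree. So $v$ is in the null cone of $V^n$. Invariants of $V^m$ restrict to invariants of $V^n\times0$, so $(v,0)$ is in the null cone of $V^m$. ∎

**Proposition 5.** *If $\delta(A_n)\le\gamma$, then $\beta(A_m)\le mn\gamma$.*

*Proof.* By Lemma 4, there are homogeneous $f_1,\dots,f_r\in A$ of degrees between $1$ and $\gamma$ such that $A$ is a finite module over $K[f_1,\dots,f_r]$. Let $B$ be a finite set of homogeneous module generators.

Any $N+1$ of the $f_i$ are algebraically dependent, since they are polynomials in $N$ variables. Choose a nonzero polynomial relation for each set of $N+1$ indices. Let $\ell\ge1$ exceed all exponents that occur in these finitely many relations.

Suppose that $\alpha\in\mathbb N^r$ has $N+1$ entries that are at least $\ell$. Then the monomial with exponent $\alpha$ is divisible by the lexicographically leading monomial of one of the relations. So $f^\alpha=f_1^{\alpha_1}\cdots f_r^{\alpha_r}$ is a linear combination of products $f^{\alpha'}$ with $\alpha'<\alpha$. The lexicographic order is a well-order, so $A$ is spanned over $K$ by the homogeneous elements
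$$bf^\alpha,\qquad\text{where $b\in B$ and at most $N$ entries of $\alpha$ are $\ge\ell$.}$$

Let $q=p^k$, and let $J_q$ be the ideal $(f_1^q,\dots,f_r^q)$ of $A$. If one of these spanning elements is not in $J_q$, then all $\alpha_i<q$. Its degree is then at most $N\gamma q+\kappa$, where
$$\kappa=r\ell\gamma+\max_{b\in B}\deg b$$
does not depend on $q$. Hence $J_q$ contains every homogeneous element of degree greater than $N\gamma q+\kappa$.

Now let $h\in A$ be homogeneous of degree greater than $N\gamma$, and take $q>\kappa$. Then $\deg h^q\ge N\gamma q+q$, so $h^q=\sum_i f_i^qa_i$ with $a_i\in A$. Apply the map $\varphi$ of Lemma 3 to this equation $k$ times:
$$h=\sum_i f_i\,\varphi^k(a_i).$$
Taking homogeneous components expresses $h$ as a polynomial in invariants of smaller degree. Thus $\beta(A)\le N\gamma=mn\gamma$. ∎

## 5. Proofs of the theorems

**Proof of Theorem B.** The hypothesis implies $p>\max\{n,2\}$. Proposition 5 gives $\beta(A_m)\le mn\gamma$ for all $m\ge n$. So Proposition 1 applies with $c=n\gamma$, and Weyl's theorem holds. In particular, $\beta(A_m)\le\beta(A_n)\le n^2\gamma$ for all $m$. ∎

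**Proof of Theorem A.** Part 1 is immediate from (F5), as in [DM21].

For part 2, write $A_m=K[V_K^m]^{G_K}$. The module $V_K^*$ is good. We first check that, whenever $p>\max\{n,2\}$,
$$A_n=\mathbb Z[V^n]^G\otimes K. \tag{$*$}$$

Let $M=\mathbb Z[V^n]_d$. The submodule $M^G$ is the kernel of the difference between the coaction and the trivial coaction $M\to M\otimes\mathbb Z[G]$. The target is torsion-free, so $M^G$ is a direct summand of $M$ as an abelian group. Thus $M^G\otimes K$ embeds in $(M_K)^{G_K}$. By flat base change, $M^G$ has rank $\dim(M_{\mathbb C})^{G_{\mathbb C}}$.

The modules $M_{\mathbb C}$ and $M_K$ have the same character. The first is semisimple, and the second is good by Lemma 2. In both cases the dimension of the space of invariants is the coefficient of the trivial Weyl character, by Weyl's character formula and (F3). The two dimensions therefore agree, which proves $(*)$.

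Finiteness of a ring extension is preserved by base change, so $(*)$ gives $\delta(A_n)\le\delta$. By Theorem B, Weyl's theorem holds whenever
$$p>n(n+1)\max\{\delta,1\}.$$

It remains to compare thresholds. Assume $p>2Q(n+1)+n$.

If $\delta\ge2$, then $2Q\ge\frac34n\delta^2\ge n\delta$. So $p>n(n+1)\delta$, and we are done.

If $\delta\le1$, let $m\ge n$, and choose coordinates on $V^m$ such that $x_1,\dots,x_s$ is a basis of the linear invariants. By Lemma 4, $A_m$ is integral over $K[x_1,\dots,x_s]$. A polynomial involving any other coordinate is transcendental over this ring, so $A_m=K[x_1,\dots,x_s]$ and $\beta(A_m)\le1$. Since $p>n+1$, Proposition 1 applies with $c=1$. ∎

Theorem B also recovers the main application of [DM21], with a smaller threshold.

**Corollary 6.** *Let $\mathrm{SL}_k\times\mathrm{SL}_k$ act on $k\times k$ matrices by left and right multiplication, where $k\ge2$. If $p>k^6$, then Weyl's theorem holds, and the invariants of any number of matrices are generated in degree at most $k^6-k^5$.*

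*Proof.* Here $n=k^2$, and $V^*$ is a dual Weyl module. By [DM17], the invariants of degree at most $k^2-k$ cut out the null cone for any number of matrices. By (F2), we may take $\gamma=k^2-k$ in Theorem B. Then $n(n+1)\gamma=k^6-k^5+k^4-k^3<k^6$ and $n^2\gamma=k^6-k^5$. ∎

In [DM21, Theorem 1.6 and Proposition 1.8], Weyl's theorem for this action required $p>2k^6+k^2$, and the degree bound obtained for $p>k^6$ was $k^7$.
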